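\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\newtheorem{result}{Result}
\begin{document}

\title{\bf Multi-Dimensional Cosmology and DSR-GUP to All Orders: Curvature, Matter and the Final State}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An FRW cosmology with a $d$-dimensional Ricci-flat internal space and a positive cosmological constant is studied with matter, with spatial curvature, and without expanding in the Planck length. For every smooth deformed algebra with commuting coordinates, it is proved that flat and open expanding universes never recollapse, nor do closed ones above an explicit radius. They freeze, expand forever, or end in a big rip, and a necessary and sufficient condition on the algebra is given for each fate. DSR-GUP leads to an isotropic big rip, with deceleration parameters tending to $-(d+6)/3$, in place of the big crunch reported earlier. The rip persists for anisotropic spaces of nonpositive curvature and, in the flat case, for noncommuting coordinates. The first order Hamiltonian which produced the crunch is also solved exactly. Its crunch is generically of Kasner type, and any amount of radiation replaces it by a cyclic evolution.
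\end{abstract}

~~~PACS numbers: 98.80.-k; 04.50.-h; 04.60.Kz

\section{Introduction}

A minimal measurable length \cite{Mead} can be built into quantum mechanics by adding terms quadratic in momentum to the Heisenberg algebra. This gives the Generalized Uncertainty Principle (GUP) \cite{KMM}. Doubly Special Relativity (DSR) \cite{DSR} suggests a linear term as well \cite{CG}, and Ali, Das and Vagenas combined the two corrections in one algebra, DSR-GUP \cite{Ali}.

The classical limits of such algebras have been widely used in cosmology. Vakili found perturbatively that GUP speeds up de Sitter expansion \cite{Vakili}, and the oscillator-ghost-oscillator system was treated approximately in \cite{SSV}. In isotropic models a square root deformation gives a bounce \cite{Battisti}, and another deformation gives an asymptotically static past \cite{BMM}. More recently GUP has been tested as a source of dark energy \cite{Pal}. For a universe with extra dimensions, Zeynali, Darabi and Motavalli concluded that GUP gives eternal acceleration \cite{ZDM1}, whereas DSR-GUP drives both scale factors to a simultaneous big crunch \cite{ZDM2}. The latter conclusion rests on a numerical solution for flat space, in vacuum, with one extra dimension, and with the Hamiltonian cut off at first order in the Planck length. Matter and stability were left open.

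Here we remove these restrictions and determine the final state for an arbitrary deformation. The outcome is controlled by a single function $\varphi(p)$, the bracket of position and momentum along the direction of the momentum. For commuting coordinates, a zero of $\varphi$ freezes the expansion. If there is no zero, the universe ends in a big rip exactly when $\int^\infty dp/(p\varphi)$ converges. No smooth $\varphi$ gives a crunch, and both GUP and DSR-GUP give a rip. We also obtain deformed versions of Wald's no-hair theorem \cite{Wald}. We have not found these results in the literature.

Section 2 describes the algebras and section 3 the model. Section 4 contains the exact flat solutions, the classification with curvature and matter, its application to DSR-GUP and to anisotropic spaces, and the solution of the first order Hamiltonian. The scope of the results is discussed in section 5.

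\section{Generalized uncertainty principle}

The minisuperspace of the model is a Minkowski plane with metric ${\rm diag}(1,-1)$. For timelike momentum with $p=\sqrt{p^\mu p_\mu}$, we consider the covariant brackets
\begin{equation}\label{alg}
\{x^\mu,p_\nu\}=f(p)\,\delta^\mu_\nu+[\varphi(p)-f(p)]\frac{p^\mu p_\nu}{p^2},\qquad \{p_\mu,p_\nu\}=0,
\end{equation}
with $f(0)=\varphi(0)=1$. Write $L$ for the Planck length and $\ell=\alpha L$, with $\alpha,\beta>0$. The three algebras discussed in \cite{ZDM2} are
\begin{equation}\label{three}
\begin{array}{lll}
\mbox{GUP:}& f=1+\beta L^2p^2,&\varphi=1+3\beta L^2p^2,\\
\mbox{DSR:}& f=1-Lp,&\varphi=1-Lp+L^2p^2,\\
\mbox{DSR-GUP:}& f=1-\ell p+\ell^2p^2,\quad&\varphi=1-2\ell p+4\ell^2p^2 .
\end{array}
\end{equation}
Let $p_*$ be the first zero of $\varphi$, with $p_*=\infty$ if there is none. The allowed states have $0<p<p_*$. We call the algebra {\it regular} if $\varphi$ is smooth on $[0,\infty)$ and $f$ is smooth on $[0,p_*)$ and bounded on bounded intervals. Every polynomial algebra is regular. For $p_*=\infty$ we define
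\begin{equation}\label{I}
I=\int_{1/L}^\infty\frac{dp}{p\,\varphi(p)} .
\end{equation}

The brackets (\ref{alg}) are realized in the usual momentum representation by
\begin{equation}\label{real}
x^\mu=fX^\mu+(\varphi-f)\frac{p^\mu\,p_\nu X^\nu}{p^2},
\end{equation}
where $(X^\mu,p_\mu)$ are canonical. In general the $x^\mu$ do not commute.

The case of {\it commuting coordinates}, which is the one used in \cite{Ali,ZDM2}, is obtained from canonical pairs $(x^\mu,P_\mu)$ by putting $p_\mu=fP_\mu$. With $s=\sqrt{P^\mu P_\mu}$, one has
\begin{equation}\label{comm}
f=\frac ps,\qquad \varphi=\frac{dp}{ds},\qquad s=\int_0^p\frac{du}{\varphi(u)} .
\end{equation}
If $p_*$ is finite, then $\varphi\le C(p_*-p)$, so $s\to\infty$ as $p\to p_*$. The representation adopted in \cite{ZDM2}, where $s$ is called $p_0$, is
\begin{equation}\label{rep}
p=s\,(1-\alpha Ls+\beta L^2s^2).
\end{equation}
It gives GUP for $\alpha=0$ and DSR-GUP for $\beta=2\alpha^2$, in agreement with (\ref{three}) through order $L^2$. It is regular, with $p_*=\infty$, whenever $\beta>\alpha^2/3$.

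We shall need the positive function $\gamma=p/(s\varphi)=d\ln s/d\ln p$. Subscripts $p,s,r,\tau,\theta$ on a function denote derivatives. Some statements will assume that $p_*=\infty$ and
\begin{equation}\label{sigma}
p\varphi_p/\varphi\longrightarrow\sigma\in\mathbb R\qquad(p\to\infty).
\end{equation}
Since $d(p/\varphi)/ds=1-p\varphi_p/\varphi$, the function $\gamma$ is the mean value of $1-p\varphi_p/\varphi$ over $[0,s]$. Under (\ref{sigma}) it is therefore bounded. If $\sigma<1$, then $s\to\infty$ as $p\to\infty$, and $\gamma\to1-\sigma$.

\section{The Cosmological Model}

The metric is
\begin{equation}
g=-dt^2+R^2(t)\,g^{(3)}_k+a^2(t)\,g^{(d)},
\end{equation}
where $g^{(3)}_k$ has constant curvature $k=0,\pm1$ and $g^{(d)}$ is Ricci-flat. We put $n=d+3$ and $V=R^3a^d$, and take $\Lambda>0$.

Matter consists of finitely many comoving fluids, possibly none. The $i$th fluid has pressure $w_i\rho_i$ in the external space and $\tilde w_i\rho_i$ in the internal space, so that
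\begin{equation}
\rho_i=A_iR^{-3(1+w_i)}a^{-d(1+\tilde w_i)},\qquad A_i>0 .
\end{equation}
As is standard \cite{IM}, the fluids enter the reduced action as a potential. The gravitational constant is absorbed in $\rho_i$. With $H_R=\dot R/R$ and $H_a=\dot a/a$, and up to an overall sign,
\begin{equation}\label{lag}
{\cal L}=2V\Big[3H_R^2+3dH_RH_a+\tfrac12d(d-1)H_a^2+E\Big],\qquad
E=\Lambda-\frac{3k}{R^2}+\sum_i\rho_i .
\end{equation}

Introduce $r=e^\tau$ and $\theta$ by
\begin{equation}\label{var}
V=\frac{n\,r^2}{8(n-1)},\qquad R=V^{1/n}e^{2\lambda\theta/n},\qquad a=V^{1/n}e^{-6\lambda\theta/(nd)},
\end{equation}
where $\lambda=\sqrt{d(d+2)/3}$. Note that $\lambda\ge1$ and $3\lambda/d>1$. Substitution in (\ref{lag}) gives
\begin{equation}\label{U}
{\cal L}=\tfrac12(\dot r^2-r^2\dot\theta^2)+U,\qquad U=2VE=\frac{\omega^2r^2}{2}\,\frac E\Lambda,\qquad \omega^2=\frac{n\Lambda}{2(n-1)} .
\end{equation}
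The coordinates $x^\mu=r(\cosh\theta,\sinh\theta)$ are those of \cite{ZDM2} multiplied by $\sqrt2$, up to a reflection of the second one. The deformed theory is defined by the brackets (\ref{alg}) and the constraint
\begin{equation}\label{H}
{\cal H}=\tfrac12p^2-U=0 .
\end{equation}

In these variables $\rho_i\propto e^{-\mu_i\tau-\nu_i\theta}$, with $\mu_i=2(n+3w_i+d\tilde w_i)/n$ and $\nu_i=6\lambda(w_i-\tilde w_i)/n$. Our only assumption on the matter is
\begin{equation}\label{matter}
|\nu_i|<\mu_i .
\end{equation}
It says that each fluid is diluted along every expanding timelike curve in minisuperspace. It holds for isotropic fluids with $w_i=\tilde w_i>-1$. It also holds for four dimensional dust and radiation, $(w,\tilde w)=(0,0)$ and $(1/3,0)$.

Two combinations of the sources will appear:
\begin{align}
M&=E+\tfrac12E_\tau=\Lambda-\frac{3(n-2)}{n}\frac{k}{R^2}+\sum_i\Big(1-\frac{\mu_i}2\Big)\rho_i,\label{M}\\
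B&=M-\tfrac\lambda2E_\theta=\Lambda-(2d+1)\frac k{R^2}+\sum_i\big[(d-1)w_i-d\tilde w_i\big]\rho_i .\label{B}
\end{align}
In particular $rU_r/(2U)=M/E$.

For commuting coordinates ${\cal H}=K(s)-U$, where $K=p(s)^2/2$ and $s^2=P_r^2-P_\theta^2/r^2$. Write $P_r=s\cosh\chi$ and $P_\theta=-rs\sinh\chi$. Hamilton's equations are
\begin{equation}\label{ham}
\begin{array}{ll}
\dot r=K_s\cosh\chi,\qquad& \dot P_r=U_r-sK_s\sinh^2\chi/r,\\[2pt]
\dot\theta=K_s\sinh\chi/r,\qquad& \dot P_\theta=U_\theta ,
\end{array}
\end{equation}
and they imply
\begin{equation}\label{schi}
\begin{aligned}
\dot s&=U_r\cosh\chi+U_\theta\sinh\chi/r,\\
s\dot\chi&=-U_r\sinh\chi-U_\theta\cosh\chi/r-sK_s\sinh\chi/r .
\end{aligned}
\end{equation}
Equations (\ref{ham}) and (\ref{schi}) hold for any function $K$. For a regular algebra $K_s=p\varphi>0$ and $sK_s=2U/\gamma$.

\section{Solutions}

\subsection{Undeformed case}

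Take $K=s^2/2$, $k=0$ and no matter. Then $J=-P_\theta$ is conserved. For $J=0$ one finds de Sitter expansion, $r\propto e^{\omega t}$. For $J\ne0$,
\begin{equation}
r^2=\frac{|J|}{\omega}\sinh2\omega t,\qquad \theta=\theta_0+\tfrac12\,{\rm sgn}J\,\ln\tanh\omega t .
\end{equation}
For $d=1$ and $J>0$ this is $R\propto\sqrt{\sinh\omega t}$, $a\propto\cosh\omega t/\sqrt{\sinh\omega t}$, the solution that is deformed in \cite{ZDM2}. The constant $J$ measures the difference between the two expansion rates.

\subsection{Exact solutions in flat space}

Let $k=0$ and let the fluids be isotropic, so that $U=U(r)>0$. We allow any regular algebra in the realization (\ref{real}). The boost charge plays the role that the deformed angular momentum plays in the central force problem \cite{Benczik}.

Put $p^\mu=p(\cosh\psi,\sinh\psi)$, $\xi=p_\mu X^\mu/p$ and $J=X^1p^2-X^2p^1$, where the superscripts in $J$ label components. Then $\{\xi,p\}=\{J,\psi\}=1$, and the other brackets among these variables vanish. With $\chi=\psi-\theta$, Eq.~(\ref{real}) gives
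\begin{equation}\label{proj}
r\cosh\chi=\varphi\,\xi,\qquad r\sinh\chi=\frac{fJ}{p},\qquad r^2=\varphi^2\xi^2-\frac{f^2J^2}{p^2}.
\end{equation}
Since $\psi$ does not occur in ${\cal H}$, the charge $J$ is conserved. Moreover $\dot r=p\{r,p\}=p\varphi\cosh\chi$, that is,
\begin{equation}\label{rdot}
\dot r=\varphi(p)\sqrt{p^2+\frac{f^2J^2}{r^2}},\qquad p=\sqrt{2U(r)} .
\end{equation}
Next, $\dot\psi=-U_r\{\psi,r\}=-(M/E)f^2J/r^2$. Differentiating the second relation in (\ref{proj}), and using $\dot p/p=(M/E)\dot r/r$, gives $\dot\chi=(J\varphi/r^2)[(M/E)(pf_p-f)-f]$. Hence
\begin{equation}\label{thdot}
\dot\theta=\frac J{r^2}\Big[f\varphi+\frac ME\big(f\varphi-f^2-p\varphi f_p\big)\Big].
\end{equation}
The right hand sides of (\ref{rdot}) and (\ref{thdot}) depend only on $r$, so $t(r)$ and $\theta(r)$ follow by integration.

By (\ref{rdot}), $\dot r$ can vanish only at $p=p_*$. On a bounded range of $r$ we have $|\dot p|\le C\varphi\le C'(p_*-p)$, so this value is not reached in finite time. If $p_*=\infty$, then $\dot r\ge p\varphi(p)$ and $dp/dr\to\omega$ as $r\to\infty$. Infinite volume is therefore reached in finite time when $I<\infty$. In (\ref{three}) each $\varphi$ is positive and grows quadratically. We have proved the following.

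\begin{result}
For $k=0$ and isotropic fluids, every regular algebra is solved by the quadratures (\ref{rdot}) and (\ref{thdot}), and an expanding universe never stops expanding. If $p_*=\infty$ and $I<\infty$, its volume diverges in finite time. This happens for all three algebras (\ref{three}).
\end{result}

\subsection{Solutions with curvature and matter}

We now allow any $k$ and any fluids obeying (\ref{matter}). The algebra is regular with commuting coordinates. The charge $J$ is in general no longer conserved, so we argue directly from the equations of motion.

Consider a solution with $\dot V(t_0)>0$, and let $[t_0,t_+)$ be its maximal future interval. For $k\le0$ nothing more is assumed. For $k=1$ we assume that at $t_0$
\begin{equation}\label{closed}
\dot R\ge0,\qquad B_0\equiv\Lambda-\frac{2d+1}{R^2}-\sum_i\max\{0,\,d\tilde w_i-(d-1)w_i\}\,\rho_i>0 .
\end{equation}
For four dimensional dust and radiation the second condition is just $R^2>(2d+1)/\Lambda$.

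As long as $E>0$, the constraint keeps $s>0$. Then $P_r$ cannot change sign, and $\tau$ is increasing. We use it as time and denote $d/d\tau$ by a prime. Define
\begin{equation}
\Sigma=\theta'=\tanh\chi,\qquad N=1+\lambda\Sigma=\tfrac n2(\ln R)' .
\end{equation}
Since $|\Sigma|<1$, each $\rho_i$ decreases, at least as fast as $e^{-(\mu_i-|\nu_i|)\tau}$. Dividing the second equation of (\ref{schi}) by $s\dot\tau=sK_s\cosh\chi/r$ gives
\begin{equation}\label{chi1}
\chi'=-\Sigma-\frac\gamma E\Big(M\Sigma+\frac12E_\theta\Big),
\end{equation}
or equivalently
\begin{equation}\label{chi2}
\lambda\chi'=1-N+\frac\gamma E\,(B-NM).
\end{equation}
The algebra enters (\ref{chi2}) only through the positive factor $\gamma$. This is why all algebras can be treated at once.

\medskip\noindent{\it The expansion does not stop.}
For $k\le0$ we have $E\ge\Lambda$. For $k=1$, as long as $N\ge0$ the scale factor $R$ does not decrease, so $E\ge\Lambda-3/R(t_0)^2>0$ and $B\ge B_0$. At $N=0$, Eq.~(\ref{chi2}) then gives $\chi'>0$, so $N$ cannot become negative. In all cases there is a constant $E_0>0$ with $E\ge E_0$ on $[t_0,t_+)$, and
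\begin{equation}\label{lower}
\dot r\ge p\,\varphi(p)>0,\qquad p^2\ge\omega^2r^2E_0/\Lambda .
\end{equation}

\medskip\noindent{\it The volume is bounded exactly when $p_*$ is finite.}
If $p_*<\infty$, then (\ref{lower}) bounds $r$. Conversely, suppose that $r$ is bounded. Then $\tau$ converges, and so does $\theta$, because $|\theta'|<1$. Hence $p=\sqrt{2U}$ tends to a finite positive limit $p_\infty$.

In Cartesian variables $\dot P_\mu=\partial_\mu U$ is bounded. If $t_+$ were finite, $P_\mu$ and $s$ would stay bounded, so $p_\infty<p_*$ by (\ref{comm}). The solution would remain in a compact set of allowed states and could be continued. Therefore $t_+=\infty$. Now (\ref{lower}) and the boundedness of $r$ force $\varphi(p_\infty)=0$, so $p_*=p_\infty$ is finite.

\medskip\noindent{\it Curvature and shear become negligible.}
Let $p_*=\infty$, so that $\tau\to\infty$ and all $\rho_i\to0$. There is a $\delta\in(0,1)$ such that, for large $\tau$,
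\begin{equation}
M>0,\qquad B\ge\delta M .
\end{equation}
For $k\le0$ this follows from (\ref{M}) and (\ref{B}), since $2d+1\ge3(n-2)/n$. For $k=1$ it follows from $B\ge B_0$ and $\Lambda-3/R(t_0)^2+o(1)\le M\le\Lambda+o(1)$.

By (\ref{chi2}), $\lambda\chi'\ge1-\delta$ whenever $N\le\delta$. The value $N=\delta$ corresponds to a finite $\chi$, because $\lambda\ge1$. Thus $N\ge\delta$ from some time on, and $R\ge Ce^{2\delta\tau/n}$. It follows that $E$, $M$ and $B$ tend to $\Lambda$, and that $E_\theta\to0$ exponentially in $\tau$.

Fix $\epsilon\in(0,1)$. At late times (\ref{chi2}) gives $\lambda\chi'\ge\epsilon$ when $N\le1-\epsilon$, and $\lambda\chi'\le-\epsilon$ when $N\ge1+\epsilon$. Hence $N\to1$ and $\Sigma\to0$.

This decay is exponential. Put $y=\frac12e^{-\kappa(\tau-\tau_1)}$. Choose $\kappa\in(0,\frac12]$ small and $\tau_1$ large, so that $|\Sigma(\tau_1)|<\frac12$ and $|E_\theta|/(2M)\le y$ for $\tau\ge\tau_1$. At a point where $|\Sigma|=y$, Eq.~(\ref{chi1}) gives $|\Sigma|'\le-(1-y^2)y<y'$. So $|\Sigma|\le y$ for all $\tau\ge\tau_1$, and $\theta$ converges.

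\medskip\noindent{\it The late expansion rate.}
We now have $p/r\to\omega$ and $(\ln p)'=(M+\frac12\Sigma E_\theta)/E\to1$. Since $\dot\tau=p\varphi\cosh\chi/r$,
\begin{equation}\label{rate}
\dot p=\omega p\,\varphi(p)\,[1+o(1)],\qquad H_R,\,H_a=\frac{2\omega}n\,\varphi(p)\,[1+o(1)] .
\end{equation}
Thus $t_+$ is finite if and only if $I$ is finite.

If (\ref{sigma}) holds, then $\gamma$ is bounded, and (\ref{chi1}) gives $\chi'\to0$. From $H_R=(2/n)Np\varphi\cosh\chi/r$ we get $(\ln H_R)'\to\sigma$. The deceleration parameter $q_R=-1-(\ln H_R)'/(\ln R)'$ therefore tends to $-1-n\sigma/2$. The same calculation applies to $q_a$. This proves our main result.

\begin{result}
Take any regular algebra with commuting coordinates, any $d\ge1$, and any matter obeying (\ref{matter}). Every expanding solution with $k\le0$, and every expanding solution with $k=1$ that satisfies (\ref{closed}), has $\dot V>0$ throughout its future. Its fate depends only on the algebra.
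\begin{itemize}
\item[(a)] If $p_*<\infty$, it exists for all future time, and $R$ and $a$ tend to finite positive values.
\item[(b)] If $p_*=\infty$ and $I=\infty$, it exists for all future time, and $R,a\to\infty$.
\item[(c)] If $p_*=\infty$ and $I<\infty$, then $R,a\to\infty$ in a finite time.
\end{itemize}
In (b) and (c), the ratio $R/a$ has a finite positive limit and (\ref{rate}) holds. Under (\ref{sigma}), both deceleration parameters tend to $-1-n\sigma/2$.
\end{result}

In case (c) the Hubble rates are unbounded. So is the Einstein tensor component $3H_R^2+3dH_RH_a+\frac12d(d-1)H_a^2+3k/R^2$. The end point is a curvature singularity of big rip type \cite{CKW}, although no phantom matter is present. The test on $I$ is the analogue of the one separating big and little rips for dark energy fluids \cite{FLS}.

All three cases occur. The undeformed algebra is in case (b). The DSR-GUP function $\varphi$ cut off at first order, $\varphi=1-2\ell p$, is in case (a).

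\subsection{DSR-GUP solutions}

For the representation (\ref{rep}) with $\beta>\alpha^2/3$, we have $\varphi=1-2\alpha Ls+3\beta L^2s^2>0$ and $\sigma=2/3$. Both GUP and DSR-GUP are therefore in case (c). Using $d(H^{-1})/dt=1+q$ for each scale factor, we find as $t\to t_+$
\begin{equation}\label{dsr}
q_R,\,q_a\to-\frac{d+6}3,\qquad H_R,\,H_a\sim\frac{3}{(d+3)(t_+-t)} .
\end{equation}
These limits do not depend on $\alpha$, $\beta$, $k$, the matter or the initial data.

For DSR-GUP with $k\le0$ the remaining time can be bounded explicitly. Put $z=\ell s$. Then $\ell p=z(1-z+2z^2)$ and $\varphi=1-2z+6z^2\ge5/6$. Since $p\ge\omega r$, the rate $\dot V/V$ never falls below $5/6$ of its de Sitter value $2\omega$. This is the most that the negative linear term can do. Further,
\begin{equation}
K_{ss}=(1-3z)^2+z^2(21-40z+60z^2)>0,
\end{equation}
so $p\varphi=K_s$ increases with $p$, and $\dot r\ge\omega r\,\varphi(\omega r)$. Let $z_0$ solve $z_0(1-z_0+2z_0^2)=\ell\omega r(t_0)$. Integration gives $\omega(t_+-t_0)\le\int_{z_0}^\infty dz/[z(1-z+2z^2)]$, that is,
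\begin{equation}\label{life}
\omega(t_+-t_0)\le\frac12\ln\frac{1-z_0+2z_0^2}{2z_0^2}+\frac1{\sqrt7}\Big(\frac\pi2-\arctan\frac{4z_0-1}{\sqrt7}\Big).
\end{equation}
Equality holds for the flat vacuum solution with $J=0$.

\subsection{Anisotropic spaces}

To test the stability of this end state we enlarge the minisuperspace. Let space be a product of factors with independent scale factors. Each factor is either an Einstein space of nonpositive scalar curvature, or a diagonal Bianchi class A space other than type IX. The latter also have nonpositive scalar curvature \cite{Wald}.

Splitting the logarithms of the scale factors into a volume part and a traceless part again gives (\ref{U}). Now $\theta$ is a Euclidean vector and
\begin{equation}
E=\Lambda+r^{-4/n}C(\theta)+\sum_i\rho_i,\qquad C\ge0,
\end{equation}
where $-2r^{-4/n}C$ is the spatial scalar curvature. We keep $\rho_i\propto e^{-\mu_i\tau-\nu_i\cdot\theta}$ and (\ref{matter}). The Hamiltonian is taken to be $K(s)-U$, with the DeWitt norm $s^2=P_r^2-|P_\theta|^2/r^2$. This extension of the deformation was mentioned in \cite{SSV}. We assume (\ref{sigma}) with $\sigma<1$, so that $\gamma\to\gamma_\infty=1-\sigma>0$.

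The equations for $r$ and $P_r$ in (\ref{ham}) are unchanged, with $\Sigma=|\theta'|=\tanh\chi$. If $r$ were bounded, then $\theta$, $s$ and $\dot P_\theta$ would be bounded, and the solution would exist for all time. This contradicts $\dot r\ge p\varphi$ with $\omega r\le p\le{\rm const}$. Hence $r\to\infty$, $P_r\ge s\to\infty$ and $\rho_i\to0$.

Let $\Omega=r^{-4/n}C/E\in[0,1)$ be the curvature fraction. From (\ref{ham}),
\begin{equation}\label{Pr}
(\ln P_r)'=(1-\Sigma^2)\,\gamma(s)\frac ME-\Sigma^2,\qquad \frac ME=1-\frac{2\Omega}n+o(1).
\end{equation}
In place of the mean curvature used by Wald, we consider
\begin{equation}\label{Q}
Q=\ln\frac{p(P_r)}{\omega r}=\int_s^{P_r}\frac{du}{u\,\gamma(u)}+\frac12\ln\frac E\Lambda\ \ge0,
\end{equation}
where $p(P_r)$ is the function $p(s)$ evaluated at $P_r$. The first term is $[1+o(1)]\gamma_\infty^{-1}\ln\cosh\chi$. The second is $-\frac12\ln(1-\Omega)+o(1)$. By (\ref{Pr}),
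\begin{equation}
Q'=\frac{(\ln P_r)'}{\gamma(P_r)}-1\le-\frac{2\Omega}n-\frac{\Sigma^2}{\gamma_\infty}+o(1).
\end{equation}

Fix $\epsilon>0$. At late times, $Q\ge\epsilon$ forces $\Omega$ or $\Sigma$ to exceed a positive constant depending only on $\epsilon$ and $\gamma_\infty$. Then $Q'$ is below a negative constant. So $Q$ falls below $\epsilon$ and stays there, and we conclude that $Q\to0$.

Both terms of (\ref{Q}) are nonnegative, so $\Sigma\to0$ and $E\to\Lambda$. Since $p\varphi_p/\varphi$ is bounded and $p/(\omega r)\to1$, we also have $\varphi(p)\sim\varphi(\omega r)$. Therefore $\dot\tau\sim\omega\varphi(\omega r)$.

\begin{result}
For these geometries, and any regular algebra satisfying (\ref{sigma}) with $\sigma<1$, every expanding solution isotropizes: all its Hubble rates are asymptotic to $(2\omega/n)\varphi(\omega r)$. Infinite volume is reached in finite time if and only if $I<\infty$.
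\end{result}

In particular the DSR-GUP rip survives homogeneous anisotropy and nonpositive internal curvature of any size. The bound (\ref{life}) also remains valid, since it used only $E\ge\Lambda$.

\subsection{The first order Hamiltonian}

We finally return to the Hamiltonian integrated numerically in \cite{ZDM2}, for which $k=0$ and
\begin{equation}\label{K1}
K=\tfrac12s^2-\ell s^3 .
\end{equation}
Here $J=-P_\theta$ is conserved and $\sinh\chi=J/(rs)$. In vacuum, the constraint and (\ref{schi}) give, for any $K$,
\begin{equation}\label{sdot}
V=\frac{K(s)}{2\Lambda},\qquad \dot s=\omega\sqrt{2K(s)+\frac{\omega^2J^2}{s^2}} .
\end{equation}
Thus $s$ increases. For (\ref{K1}) the volume reaches its maximum $1/(108\Lambda\ell^2)$ at $s=1/(3\ell)$. It vanishes at $s=1/(2\ell)$, which is reached at a finite time $t_c$. This establishes, for every $d$, the collapse seen in \cite{ZDM2}.

The collapse is simultaneous only for $J=0$. In that case $2\ell s={\rm sech}^2[\omega(t_c-t)/2]$, and $R$ and $a$ both vanish as $(t_c-t)^{2/n}$. For $J\ne0$, Eq.~(\ref{sdot}) gives $r^2\propto t_c-t$ near $t_c$, while $d\theta/d\tau=\tanh\chi={\rm sgn}J+O(r^2)$. By (\ref{var}),
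\begin{equation}\label{kasner}
R\propto(t_c-t)^{(1\pm\lambda)/n},\qquad a\propto(t_c-t)^{(1\mp3\lambda/d)/n},\qquad \pm={\rm sgn}J .
\end{equation}
These are Kasner exponents, and only one of the two is positive. For the case of \cite{ZDM2}, namely $d=1$ and $J>0$, the external space collapses as $(t_c-t)^{1/2}$ while the internal space diverges as $(t_c-t)^{-1/2}$.

There is no conflict with Result 2. The function (\ref{K1}) corresponds to $\varphi=K_s/\sqrt{2K}$, which behaves as $\sqrt{2(1-p/p_*)}$ near $p_*=1/(\sqrt{27}\,\ell)$. This branch point is created by the truncation, and the algebra is not regular. It is the same mechanism that gives the bounce in \cite{Battisti} and the late recollapse in early loop quantum cosmology \cite{CS}.

The truncation fails before the turnaround, however small $\ell$ is. At $s=1/(3\ell)$ the omitted second order term $\frac12(\alpha^2+2\beta)L^2s^4$ of DSR-GUP equals $5/3$ of the retained $K$. If this term is kept, then
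\begin{equation}
K=\tfrac12s^2\big[(1-\ell s)^2+2\beta L^2s^2\big].
\end{equation}
For every $\beta>0$ this is positive and grows as $s^4$. By (\ref{sdot}) the volume then diverges in finite time.

Matter also removes the crunch. Keep (\ref{K1}) and add isotropic fluids with all $w_i\ge0$ and at least one $w_i>0$, for example radiation. Then $U$ is $\frac12\omega^2r^2$ plus positive multiples of $r^{-2w_i}$. It is strictly convex, diverges at both ends, and has a minimum $U_{\min}>0$. Solutions with varying volume exist when $U_{\min}<\max K=1/(54\ell^2)$.

In that case the constraint $K(s)=U(r)$ is a closed curve. It consists of two branches $s_-(r)<s_+(r)$ over an interval $r_-<r<r_+$ with $r_->0$, joined at the ends. The flow $(\dot r,\dot s)=(K_s,U_r)\cosh\chi$ has no zero on this curve, so $r$ and $s$ are periodic. The universe expands along $s_-$ and contracts along $s_+$. In one period $\theta$ changes by
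\begin{equation}
\Delta=\int_{r_-}^{r_+}\left[\frac J{\sqrt{J^2+r^2s_-^2}}-\frac J{\sqrt{J^2+r^2s_+^2}}\right]\frac{dr}r ,
\end{equation}
which has the sign of $J$.

\begin{result}
In vacuum, the first order Hamiltonian (\ref{K1}) gives a crunch of the volume, which has the Kasner form (\ref{kasner}) unless $J=0$. With an arbitrarily small amount of isotropic radiation there is no singularity at any finite time, and the volume is periodic. In each cycle $R$ is multiplied by $e^{2\lambda\Delta/n}$ and $a$ by $e^{-6\lambda\Delta/(nd)}$.
\end{result}

For $J>0$ the external space therefore grows exponentially on average, while the internal space shrinks.

\section{Discussion and Conclusion}

The future of this multidimensional cosmology has been determined for every regular algebra with commuting coordinates, in the presence of matter and curvature. The answer depends only on whether $\varphi$ has a zero and on whether $I$ converges. The sign of the linear DSR term does not decide it. DSR-GUP does prevent eternal acceleration, as stated in \cite{ZDM2}, but it does so through a big rip, and so does GUP. The crunch belongs to the first order Hamiltonian alone. In cases (b) and (c) the internal space eventually expands at the same rate as the external one, so these deformations do not stabilize it.

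The rip takes place at momenta beyond $1/\ell$, where higher order terms in the algebra could matter. Result 2 shows what such terms can do. They can turn the rip into eternal expansion or into freezing, but no regular completion with commuting coordinates restores the crunch. As in other deformations of minisuperspace momenta \cite{CS}, the time at which the corrections become large depends on the normalization of the comoving volume. The classification does not.

Some cases remain outside our analysis. Noncommuting coordinates were treated only for flat space and isotropic fluids, and for them isotropization can fail. For the third algebra of (\ref{three}), Eqs.~(\ref{proj})--(\ref{thdot}) give $\sinh\chi\to\ell^2\omega J$ and $d\theta/d\tau\to-\frac14\tanh\chi$, so shear survives up to the rip. Closed universes that never satisfy (\ref{closed}) are not classified. For $\Lambda<0$ the vacuum constraint makes the momentum spacelike, and the linear term then needs a separate prescription. Inhomogeneous perturbations and quantization have not been considered.

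\end{document}
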